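\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title[Fully interior gradient estimates]{Fully interior gradient estimates for anisotropic mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph moving by anisotropic mean curvature has gradient bounded in terms of local oscillation and elapsed time. This holds for every smooth elliptic anisotropy, with any mobility for surfaces, and with a class of mobilities containing the natural one in all dimensions. For arbitrary mobilities, and for more general quasilinear equations, it holds when the oscillation is small compared with the radius.
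\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to estimate the gradient of a graph moving by anisotropic mean curvature using only its oscillation on a cylinder $B_R\times[0,T]$. We assume no periodicity, no boundary condition and no bound on the initial gradient.

The flow is given by
\begin{equation}\label{eq:AMCF}
\frac{\partial u}{\partial t}=a^{ij}(Du)D_iD_ju,\qquad
a^{ij}(p)=m(p)F(p)\frac{\partial^2F}{\partial p_i\partial p_j},
\end{equation}
where $F(p)=\bar F(p,-1)$ and $m(p)=\bar m(p,-1)$ for $p\in\RR^n$. Our standing assumptions on the anisotropy $\bar F$ and the mobility $\bar m$ are those of \cite{AC}:
\begin{itemize}
\item both are smooth and positive on $\RR^{n+1}\setminus\{0\}$;
\item they are positively homogeneous, of degrees one and zero respectively;
\item $D^2\bar F|_z$ is positive definite on $z^\perp$ for each $z\ne0$.
\end{itemize}
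The choice $m\equiv1$ is called the natural mobility. Together with $\bar F(z)=|z|$ it gives the usual mean curvature flow.

For mean curvature flow the local theory is well understood. Ecker and Huisken \cite{EH} bounded the gradient locally in terms of its initial values, and Evans and Spruck \cite{ES} obtained a bound involving only the height. Colding and Minicozzi \cite{CM} showed that $\log|Du|\le C(1+M/R)^2$ at times comparable to $R^2$, where $M$ bounds the height, and that the exponent two is optimal. Stationary solutions are also well understood: the estimate of Bombieri, De Giorgi and Miranda \cite{BDM} was extended to anisotropic equations by Ladyzhenskaya and Ural'tseva \cite{LU} and Simon \cite{Si}.

Less is known for \eqref{eq:AMCF}. Andrews and Clutterbuck \cite{AC} used a two-point maximum principle to prove $\log(1+|Du|^2)\le CM^2/t$ for periodic solutions, with related results for Dirichlet and Neumann problems. Their argument covers all $\bar F$ and $\bar m$, and many other equations, but it is global in space. Local estimates are available for $n=1$ \cite{NT,AC1}. For $n\ge2$ the best local result we know is that of Clutterbuck \cite{Cl}. It requires $m\equiv1$, smallness of the third derivatives of $\bar F$, and the symmetry $\bar F(p,1)=\bar F(p,-1)$. The case without smallness and symmetry is recorded as unknown in \cite{AC}.

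We remove both restrictions. The main result, Theorem \ref{thm:main}, states that a solution on $B_R\times[0,T]$ with oscillation at most $M$ satisfies
\begin{equation}\label{eq:main}
\log\left(1+|Du(0,T)|^2\right)\le
C\left(1+\frac{M^2}{T}+\frac{M^2}{R^2}\log\Big(2+\frac MR\Big)\right).
\end{equation}
The anisotropy is arbitrary. So is the mobility if $n\le2$. In higher dimensions it suffices that $p\mapsto(\sqrt{\bar m}\,\bar F)(p,0)$ have positive definite Hessian in non-radial directions, which is automatic for $m\equiv1$. When $m\equiv1$ and $\bar F$ is even we prove \eqref{eq:main} without the logarithmic factor, so the optimal estimate of \cite{CM} holds for every smooth elliptic norm. For the remaining mobilities we obtain the estimate, again without the logarithm, when $M\le c_0R$. We do not know whether this last restriction can be dropped, or whether the logarithm is ever needed.

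The case $M\le c_0R$ is treated in Section \ref{sec:general}, where we localize the two-point argument of \cite{AC} for a general class of quasilinear equations. Section \ref{sec:amcf} contains the proof of \eqref{eq:main}, which uses integral estimates, as in the stationary theory. Two different gradient functions are involved. Large powers of $F(Du)$ satisfy a mean value inequality, while the moments of $\log(\sqrt m\,F)(Du)$ can be controlled by the dissipation of anisotropic area. The anisotropy need not be close to isotropic for either step. In Section \ref{sec:app} we deduce the existence of smooth entire solutions from continuous initial data of arbitrary growth.

\section{General equations with small oscillation}\label{sec:general}

Consider the equation
\begin{equation}\label{eq:general}
\frac{\partial u}{\partial t}=a^{ij}(Du,t)D_iD_ju.
\end{equation}
We suppose that there are positive constants $A_0$, $\Lambda$, $P$ and a (possibly rectangular) matrix $\sigma(p,t)$, of class $C^1$ in $p$, such that for $|p|\ge P$
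\begin{gather}
a^{ij}(p,t)v_iv_j\ge A_0\frac{(v\cdot p)^2}{|p|^4}\quad\text{for all }v\in\RR^n,\label{eq:lower}\\
[a^{ij}]=\sigma\sigma^T,\qquad |\sigma|+|p|\,|D_p\sigma|\le\Lambda.\label{eq:upper}
\end{gather}
All matrix norms are Hilbert--Schmidt norms. Condition \eqref{eq:lower} is the degeneracy hypothesis of the periodic estimate \cite[Corollary 4]{AC}, and \eqref{eq:upper} is what we need in order to localize. A solution is called regular if $u$, $Du$, $D^2u$ and $u_t$ are continuous.

\begin{theorem}\label{thm:small}
There are $c_0,C_0>0$, depending only on $A_0$ and $\Lambda$, with the following property. Let $u$ be a regular solution of \eqref{eq:general} on $B_R\times[0,T]$, let $0<M\le c_0R$ and $L\ge P+2$, and suppose that
\[
|u(y,t)-u(x,t)|\le M\quad\text{whenever }|y-x|\le M/L.
\]
Then
\[
|Du(0,T)|\le L\exp\left(C_0\Big(1+\frac{M^2}{T}\Big)\right).
\]
In particular, if $\osc u\le M\le c_0R$ then this holds with $L=P+2$.
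\end{theorem}

The proof gives first a H\"older and then a Lipschitz bound, following the method of Ishii and Lions \cite{IL} (compare \cite{IJS}). The directions in which we differentiate are those of the coupling by reflection \cite{LR}.

\begin{proof}
Set $r=R/4$ and $\theta=M/r^2$. Since $\theta M\le16c_0^2$, we can choose $c_0\le1/8$ so that $16\Lambda^2\theta M\le A_0/10$. Define
\[
\kappa=\frac1M+\frac1{A_0}\Big(\frac{2M}T+2\Lambda^2\theta\Big),
\qquad\text{so that}\quad 1\le\kappa M\le2+\frac{2M^2}{A_0T}.
\]
Let $X\in C^1[0,M]\cap C^2(0,M]$ have $X(0)=0$, with $0<X'\le1/L$ and $X''>0$ on $(0,M]$, and let $\varphi$ be its inverse. Given $|x_0|\le r$ and $T/2\le t_0\le T$, consider
\[
Z=u(y,t)-u(x,t)-\varphi(|y-x|)-\theta|x-x_0|^2-\frac{2M}T(t_0-t)
\]
on the set where $|x-x_0|\le r$, $|y-x|\le X(M)$ and $t_0-T/2\le t\le t_0$. As $X(M)\le M/L\le r$, both points lie in $B_R$ and $u(y,t)-u(x,t)\le M$. Hence $Z\le0$ where $y=x$, where $|y-x|=X(M)$, where $|x-x_0|=r$, and where $t=t_0-T/2$.

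Suppose that $Z$ has a positive maximum at $(x,y,t)$. Write
\[
\rho=|y-x|=X(z),\qquad e=\frac{y-x}\rho,\qquad \Omega=u(y,t)-u(x,t),
\]
and note that $\theta|x-x_0|^2\le\Omega\le M$. The first order conditions are
\[
p:=Du(y,t)=\varphi'e,\qquad q:=Du(x,t)=p-2\theta(x-x_0).
\]
Thus $|p|\ge P+2$ and $|p-q|\le\min\{1,2\sqrt{\theta\Omega}\}$, and \eqref{eq:upper} gives
\begin{equation}\label{eq:sigmadiff}
|\sigma(p)-\sigma(q)|\le\frac{4\Lambda\sqrt{\theta\Omega}}{\varphi'}\le\frac{\sqrt{A_0}}{\varphi'}.
\end{equation}
By \eqref{eq:lower}, the linear functional $\sigma(p)^Tv\mapsto v\cdot e$ is well defined and has norm at most $\varphi'/\sqrt{A_0}$. There is therefore a unit vector $\omega$ with $\sigma(p)\omega=\gamma e$ and $\gamma\ge\sqrt{A_0}/\varphi'$. Let $O=I-2\omega\omega^T$ and
\[
E=\sigma(p)-\sigma(q)O=2\gamma\,e\,\omega^T+(\sigma(p)-\sigma(q))O.
\]
From \eqref{eq:sigmadiff} we have
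\[
|e^TE|^2\ge\frac{A_0}{(\varphi')^2},\qquad
|(I-ee^T)E|^2\le\frac{16\Lambda^2\theta\Omega}{(\varphi')^2}.
\]
Now take the second derivative of $Z$ as $x$ moves along the $k$th column of $\sigma(q)O$ and $y$ along the $k$th column of $\sigma(p)$, and sum over $k$. Using the equation, we find
\[
0\ge u_t(y,t)-u_t(x,t)-\varphi''|e^TE|^2-\frac{\varphi'}\rho|(I-ee^T)E|^2-2\theta|\sigma(q)|^2.
\]
Also $Z_t\ge0$, so $u_t(y,t)-u_t(x,t)\ge-2M/T$. Since $-\varphi''/(\varphi')^2=X''/X'$ and $1/(\rho\varphi')=X'/X$, our choices of $c_0$ and $\kappa$ give
\begin{equation}\label{eq:touch}
\frac{X''}{X'}<\kappa+\frac{\Omega}{10M}\,\frac{X'}X\qquad\text{at }z.
\end{equation}

We apply this twice. Put $s(z)=\exp(\kappa z)-1$ and $\varepsilon=(3L\kappa)^{-1}\exp(-2\kappa M)$. Both $\varepsilon s^2$ and $\varepsilon(s+s^{3/2})$ satisfy the conditions imposed on $X$.

For $X=\varepsilon s^2$ we have $X''/X'=\kappa+s'/s$ and $X'/X=2s'/s$, so \eqref{eq:touch} is impossible. Thus $Z\le0$ for every choice of $(x_0,t_0)$. Evaluating at $(x,t)=(x_0,t_0)$, and noting that $X(M)>2\varepsilon$, we obtain
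\begin{equation}\label{eq:holder}
u(y,t)-u(x,t)\le M\sqrt{|y-x|/\varepsilon}
\end{equation}
whenever $|x|\le r$, $|y-x|\le2\varepsilon$ and $T/2\le t\le T$.

Next take $X=\varepsilon(s+s^{3/2})$ and $(x_0,t_0)=(0,T)$. At a positive maximum, \eqref{eq:holder} and $\Omega\le M$ imply $\Omega\le2M\min\{1,\sqrt s\}$. On the other hand
\[
\frac{X'}X\le\frac32\frac{s'}s,\qquad
\frac{X''}{X'}=\kappa+\frac{3\sqrt s}{4+6\sqrt s}\,\frac{s'}s
\ge\kappa+\frac3{10}\min\{1,\sqrt s\}\frac{s'}s,
\]
which again contradicts \eqref{eq:touch}. Hence $Z\le0$, and
$|Du(0,T)|\le1/X'(0)=3L\exp(2\kappa M)$.
\end{proof}

\begin{remark}\label{rem:allmob}
Theorem \ref{thm:small} applies to \eqref{eq:AMCF} for all $\bar F$ and $\bar m$, with $P=1$. Condition \eqref{eq:lower} follows from $a^{ij}v_iv_j\ge c|v|^2/(1+|p|^2)$; see \cite[Lemma 5]{AC} or \eqref{eq:hom} below. The matrix $\bar m\bar FD^2\bar F$ has constant rank, so its non-negative square root is smooth and homogeneous of degree zero. The first $n$ rows of this square root, evaluated at $(p,-1)$, satisfy \eqref{eq:upper}.
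\end{remark}

\section{Anisotropic mean curvature flow with arbitrary oscillation}\label{sec:amcf}

In this section we use the variational structure of \eqref{eq:AMCF} to remove the restriction on $M/R$. From now on $c$ and $C$ denote positive constants depending only on $n$, $\bar F$ and $\bar m$.

Let $\bar G=\sqrt{\bar m}\,\bar F$ and $G(p)=\bar G(p,-1)$. For a unit vector $e\in\RR^n$, let $F_e$ and $G_e$ be the restrictions of $D^2\bar F|_{(e,0)}$ and $D^2\bar G|_{(e,0)}$ to the $(n-1)$-dimensional space $e^\perp\times\{0\}$. We call the mobility \emph{admissible} if, for each $e$ and each symmetric matrix $k\neq0$ on this space,
\begin{equation}\label{eq:adm}
\trace(F_ek)=0\quad\Longrightarrow\quad\trace(F_ekG_ek)>0.
\end{equation}
For any given $\bar F$, this includes
\begin{itemize}
\item every mobility if $n\le2$, since then $\trace(F_ek)=0$ forces $k=0$;
\item every mobility for which the $G_e$ are positive definite, and in particular $m\equiv1$ and its $C^2$-small perturbations.
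\end{itemize}

\begin{theorem}\label{thm:main}
Suppose that the mobility is admissible, and let $u$ be a smooth solution of \eqref{eq:AMCF} on $B_R\times[0,T]$ with $\osc u\le M$. Then \eqref{eq:main} holds. If $m\equiv1$ and $\bar F(-p,0)=\bar F(p,0)$ for all $p$, then
\begin{equation}\label{eq:sharp}
\log\left(1+|Du(0,T)|^2\right)\le C\left(1+\frac{M^2}T+\frac{M^2}{R^2}\right).
\end{equation}
\end{theorem}

The entire solutions in \cite[Proposition 1]{CM} show that the order $M^2/T$ cannot be improved, even for mean curvature flow. In this sense \eqref{eq:sharp} is optimal for $T\le R^2$, and \eqref{eq:main} is optimal for $T\le R^2/\log(2+M/R)$.

We need some notation and two lemmas. Superscripts denote derivatives with respect to $p$, and functions of $p$ are evaluated at $Du$. Put
\[
W=\sqrt{1+|Du|^2},\quad S=(I+Du\otimes Du)^{-1/2},\quad
\nabla f=S\,Df,\quad h=W^{-1}S\,D^2u\,S.
\]
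The map $J\xi=(S\xi,Du\cdot S\xi)$ is an isometry from $\RR^n$ onto the tangent space of the graph, whose normal is $\nu=(Du,-1)/W$. Under this isometry $\nabla f$ is the tangential gradient and $h$ is the second fundamental form. We have
\[
|\nabla f|\le|Df|\le W|\nabla f|,\qquad|\nabla u|\le1,\qquad\nabla\log W=h\,Du.
\]
Suppose that $\phi(p)=\bar\phi(p,-1)$ and $\chi(p)=\bar\chi(p,-1)$, with $\bar\phi$ and $\bar\chi$ smooth and homogeneous of degrees one and zero. Since $J^T(\xi,0)=S\xi$, homogeneity gives
\begin{equation}\label{eq:hom}
[\phi^{ij}]=W^{-1}S\hat\phi S,\quad\text{where }\hat\phi=J^TD^2\bar\phi|_\nu J,
\qquad [\chi^i]=W^{-1}SJ^TD\bar\chi|_\nu.
\end{equation}
In particular $|\chi^iD_if|\le CW^{-1}|\nabla f|$ and $|\nabla\chi|\le C|h|$, with constants depending on $\bar\chi$. As $cI\le\hat F\le CI$ and $cW\le F\le CW$, the form $a^{ij}D_ifD_jf$ is comparable to $|\nabla f|^2$. Homogeneity also gives $|F^i|\le C$ and $|F-F^iD_iu|\le C$.

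The anisotropic mean curvature is $H=D_i(F^i)=\trace(\hat Fh)$, and the flow reads $u_t=mFH$. Define
\[
d\mu=F\,dx,\qquad \DD f=f_t-mHF^iD_if,\qquad \LL f=F^{-1}D_i(Fa^{ij}D_jf).
\]
Then $\LL$ is symmetric with respect to $\mu$, and $|\DD u|\le C|H|$. From $\partial_tF=D_i(F^iu_t)-Hu_t$ we obtain, for $f$ with compact support in space,
\begin{equation}\label{eq:transport}
\frac d{dt}\int f\,d\mu=\int\left(\DD f-mH^2f\right)d\mu.
\end{equation}

\begin{lemma}\label{lem:evol}
Let $v=\log F$ and $w=\log G$. Then
\begin{equation}\label{eq:v}
(\DD-\LL)v\le C|\nabla v|^2-c|h|^2.
\end{equation}
If the mobility is admissible, there is a constant $w_*\ge1$, depending only on $n$, $\bar F$ and $\bar m$, such that on $\{w>w_*\}$ we have $F^iD_iu\ge F/2$ and
\begin{equation}\label{eq:w}
(\DD-\LL)w\le-c|\nabla w|^2+CH^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be $F$ or $G$, let $z=\log\phi$, and put
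\[
Q_\phi=F^{ij}\phi^{kl}D_jD_ku\,D_lD_iu=\trace(\hat Fh\hat\phi h).
\]
Differentiating the equation and using $D_kH=D_i(F^{ij}D_jD_ku)$, we find
\[
z_t=H(mF)^iD_iz+\frac{mF}\phi\left(D_i(\phi F^{ij}D_jz)-Q_\phi\right).
\]
Also
\[
\LL z=\frac{mF}\phi D_i(\phi F^{ij}D_jz)+a^{ij}D_i\Big(\log\frac{mF^2}\phi\Big)D_jz.
\]
Subtracting gives
\begin{equation}\label{eq:z}
\begin{split}
(\DD-\LL)z={}&-a^{ij}D_izD_jz-a^{ij}D_i\Big(\log\frac{mF^2}{\phi^2}\Big)D_jz\\
&+FHm^iD_iz-\frac{mF}\phi Q_\phi.
\end{split}
\end{equation}
The second term on the right is at most $C|h||\nabla z|$, and the third is at most $C|H||\nabla z|$. Since $Q_F\ge c|h|^2$, we obtain \eqref{eq:v}.

For $\phi=G$ the second term vanishes, which is the reason for this choice of $G$. It remains to estimate $Q_G$. By \eqref{eq:adm} and compactness,
\[
\trace(F_ekG_ek)+C\left(\trace(F_ek)\right)^2\ge c|k|^2
\]
for all $e$ and all symmetric $k$. At a point where $W\ge2$, take $e=Du/|Du|$ and let $k$ be the restriction of $h$ to $e^\perp$. As $G/W$ comes from a function homogeneous of degree zero,
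\[
|he|=\frac{|\nabla\log W|}{|Du|}\le\frac CW(|\nabla w|+|h|).
\]
Moreover $J\xi=(\xi,0)$ for $\xi\perp e$, and $|\nu-(e,0)|\le C/W$. So the restrictions of $\hat F$ and $\hat G$ to $e^\perp$ differ from $F_e$ and $G_e$ by at most $C/W$. It follows that
\[
Q_G+CH^2\ge c|h|^2-\frac CW|h|\left(|\nabla w|+|h|\right).
\]
For large $W$ this gives $Q_G\ge-CH^2-C|\nabla w|^2/W$, and \eqref{eq:w} follows from \eqref{eq:z}. Finally $F^iD_iu\ge F-C\ge F/2$ for large $W$.
\end{proof}

\begin{lemma}\label{lem:mean}
There is a constant $\beta\ge1$, depending only on $n$, $\bar F$ and $\bar m$, such that
\[
F^\beta\big|_{(x_0,t_0)}\le Cs^{-2(n+1)}\iint_{\CC_s}F^\beta\,d\mu\,dt
\]
whenever $0<s\le1$ and $u$ is a smooth solution on the closure of $\CC_s=B_s(x_0)\times(t_0-s^2,t_0]$.
\end{lemma}

\begin{proof}
We use Moser iteration. Let $\eta\ge0$ be a cutoff function, let $\gamma\ge\beta$, and put $g=e^{\gamma v/2}\eta$. By \eqref{eq:transport}, \eqref{eq:v} and an integration by parts,
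\begin{align*}
\frac d{dt}\int g^2d\mu\le\int e^{\gamma v}\Big(&(C\gamma-c\gamma^2)\eta^2|\nabla v|^2-c\gamma\eta^2|h|^2\\
&+C\eta|D\eta|\left(\gamma|\nabla v|+|h|\right)+2\eta|\eta_t|\Big)d\mu.
\end{align*}
If $\beta$ is large enough we deduce, with constants independent of $\gamma$,
\begin{equation}\label{eq:cacc}
\frac d{dt}\int g^2d\mu+c\int\left(|\nabla g|^2+|h|^2g^2\right)d\mu
\le C\int e^{\gamma v}\left(|D\eta|^2+\eta|\eta_t|\right)d\mu.
\end{equation}
The Michael--Simon inequality \cite{MS} states that a compactly supported $C^1$ function $f$ on a smooth hypersurface of $\RR^{n+1}$ satisfies
\[
\|f\|_{L^{n/(n-1)}}\le C(n)\int\left(|\nabla f|+|\trace h|\,|f|\right)
\]
with respect to Euclidean area. (For $n=1$ the norm is the supremum, and the inequality is elementary.) Euclidean area is comparable to $\mu$. Taking $f=g^2$ and $\kappa=1+1/n$, we get from H\"older's inequality
\[
\int g^{2\kappa}d\mu\le C\Big(\int g^2d\mu\Big)^{1/n}\int\left(|\nabla g|^2+|h|^2g^2+g^2\right)d\mu.
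\]
Let $s_j=(1+2^{-j})s/2$. Choose $\eta$ equal to one on $\CC_{s_{j+1}}$ and zero near the parabolic boundary of $\CC_{s_j}$. The last inequality and \eqref{eq:cacc} give
\[
\iint_{\CC_{s_{j+1}}}e^{\kappa\gamma v}d\mu\,dt\le\Big(C4^js^{-2}\iint_{\CC_{s_j}}e^{\gamma v}d\mu\,dt\Big)^\kappa.
\]
The lemma follows by iterating with $\gamma=\beta\kappa^j$, since $\sum_{j\ge0}\kappa^{-j}=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We refer to the hypotheses for \eqref{eq:sharp} as the even case. By discarding an initial time interval we may assume $T\le R^2$. After rescaling and adding a constant, we have $T=1$, $R\ge1$ and $0\le u\le M$. We may also assume that $M$ exceeds any fixed constant, so that
\[
\ell:=\log M\quad\text{satisfies}\quad\ell\ge8(n+1),\qquad\ell^{n+2}\le M.
\]
Let $r=\min\{R,\sqrt\ell\}$. Set $\theta=1$ in the even case and $\theta=\ell/r^2$ otherwise, so that $1\le\theta\le\ell$. Since $\ell/r^2\le2+R^{-2}\log(2+M/R)$, it is enough to prove
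\begin{equation}\label{eq:goal}
w(0,1)\le C\theta M^2.
\end{equation}
Fix a smooth function $0\le\zeta\le1$ with compact support in $B_r\times(0,1]$, equal to one on $\CC'=\bar B_{1/2}\times[\frac12,1]$, and with $|D\zeta|\le C/r$ and $|D^2\zeta|+|\zeta_t|\le C$.

\smallskip\noindent\emph{Step 1: Area and dissipation.}
Here we argue as in \cite[Section 3]{CM}. Let $\mathcal A=\iint\zeta^2d\mu\,dt$. Taking $f=\zeta^4$ in \eqref{eq:transport} and using Young's inequality gives $\iint\zeta^4H^2d\mu\,dt\le C\mathcal A$. Next,
\[
\int\zeta^2F^iD_iu\,dx=-\int u\left(\zeta^2H+2\zeta F^iD_i\zeta\right)dx.
\]
Since $c\le F\le F^iD_iu+C$, the Cauchy--Schwarz inequality yields $\mathcal A\le CMr^n+CMr^{n/2}\mathcal A^{1/2}$. Therefore
\begin{equation}\label{eq:area}
\iint\left(\zeta^2+\zeta^4H^2\right)d\mu\,dt\le CM^2r^n\le CM^3.
\end{equation}

\smallskip\noindent\emph{Step 2: Evolution of a weighted moment.}
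Define
\[
y=(w-w_*)_+,\qquad q=2\ell+4,\qquad\lambda=\ell/M,\qquad f=y^\ell\zeta^qe^{\lambda u}.
\]
Integrals containing $f$ are taken over $\{f>0\}$. On this set we write $\varepsilon=\ell/y$ and $\xi=qD\zeta/\zeta$, so that
\[
Df=f\left(\varepsilon Dw+\xi+\lambda Du\right),\qquad
|\xi|\le\frac{C\ell}{r\zeta},\qquad\lambda\le\frac1\ell,\qquad y\le CW.
\]
The function $\varepsilon f$, extended by zero, is $C^1$. Hence
\begin{align*}
\int\varepsilon f\,\LL w\,d\mu
&=-\int\varepsilon f\,a^{ij}D_iw\Big(\frac{\ell-1}yD_jw+\xi_j+\lambda D_ju\Big)d\mu\\
&\le C\int\varepsilon f\,\frac\ell\zeta|\nabla w|\,d\mu.
\end{align*}
Combining this with \eqref{eq:transport} and \eqref{eq:w}, we obtain
\begin{equation}\label{eq:moment}
\begin{split}
\frac d{dt}\int f\,d\mu\le\int f\Big(&-c\varepsilon|\nabla w|^2+C\varepsilon\Big(H^2+\frac{\ell^2}{\zeta^2}\Big)\\
&+\frac{C\ell}\zeta+C\lambda|H|+\mathcal T\Big)d\mu,
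\end{split}
\end{equation}
where $\mathcal T=-mH^2-mHF^i\xi_i$.

\smallskip\noindent\emph{Step 3: The term $\mathcal T$.}
We claim that
\begin{equation}\label{eq:T}
\int f\mathcal T\,d\mu\le\int f\Big(-\frac c\ell H^2+\frac{C\theta\ell}{\zeta^2}
+C\varepsilon\frac\ell\zeta|\nabla w|+C\varepsilon\frac{\ell^2}{\zeta^2}\Big)d\mu.
\end{equation}
If $\theta=\ell/r^2$, this follows at once from $\mathcal T\le-cH^2+C|\xi|^2$.

In the even case we gain a factor of $\ell$ from the first variation of area, using a vector field of the kind in the maximum principle of Solomon and White \cite{SW}. Write $\tilde F(p)=\bar F(p,0)$, and let
\[
Y=D\big(\tfrac12\tilde F^2\big)\big|_\xi,\qquad N=\tilde F(\xi),\qquad
\alpha_1=F^i\xi_i,\qquad\alpha_2=\frac{Y\cdot Du}F.
\]
The map $D(\frac12\tilde F^2)$ is Lipschitz and homogeneous of degree one. Thus $|Y|\le C\ell/\zeta$ and $|DY|\le C\ell/\zeta^2$, and $Y\cdot\xi=N^2$. Convexity of $\bar F$ and evenness of $\tilde F$ imply
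\begin{equation}\label{eq:alphas}
|\alpha_1|\le N,\qquad|\alpha_2|\le N\frac{\tilde F(Du)}F\le N\Big(1+\frac CW\Big).
\end{equation}
The tensor $\Theta^i_j=F\delta^i_j-F^iD_ju$ satisfies $D_i\Theta^i_j=-HD_ju$, so
\[
\int\Theta^i_jD_i(fY^j)\,dx=\int fH\alpha_2\,d\mu.
\]
Let $V^i=\Theta^i_jY^j$. Then $V\cdot\xi=F(N^2-\alpha_1\alpha_2)$ and $V\cdot Du=(F-F^iD_iu)\,Y\cdot Du$. In particular
\[
|S^{-1}V|^2=|V|^2+(V\cdot Du)^2\le CW^2|Y|^2,
\]
so that $|V\cdot Dg|\le CW|Y||\nabla g|$ for any function $g$. Expanding $D_i(fY^j)$, we conclude that
\begin{equation}\label{eq:firstvar}
\Big|\int f\left(N^2-\alpha_1\alpha_2-H\alpha_2\right)d\mu\Big|
\le C\int f\Big(\frac\ell{\zeta^2}+\varepsilon\frac\ell\zeta|\nabla w|\Big)d\mu.
\end{equation}
Since $m\equiv1$ we have $\mathcal T=-H^2-H\alpha_1$. Completing the square and using \eqref{eq:alphas},
\begin{align*}
\mathcal T-\left(N^2-\alpha_1\alpha_2-H\alpha_2\right)
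&\le-\frac{H^2}\ell+\frac{(\alpha_1+\alpha_2)^2}4-N^2+\frac{(\alpha_1-\alpha_2)^2}{4(\ell-1)}\\
&\le-\frac{H^2}\ell+C\Big(\frac1W+\frac1\ell\Big)\frac{\ell^2}{\zeta^2}.
\end{align*}
As $1/W\le C\varepsilon$, this and \eqref{eq:firstvar} prove \eqref{eq:T}.

\smallskip\noindent\emph{Step 4: A bound for the moment.}
The weight $e^{\lambda u}$ allows us to turn the gradient term in \eqref{eq:moment} into a damping term. We have
\[
\int F^iD_i(yf)\,dx=-\int Hyf\,dx,\qquad
D(yf)=f\left((\ell+1)Dw+y\xi+\lambda yDu\right).
\]
Using $F^iD_iu\ge F/2$, $|Dw|\le W|\nabla w|$ and $y\le CW$, we find
\[
\lambda\int yf\,d\mu\le C\int f\Big(\ell|\nabla w|+\frac\ell\zeta+|H|\Big)d\mu.
\]
Divide by $M$, and note that $C\frac\ell M|\nabla w|\le\frac{\ell y}{2M^2}+\frac{C^2}2\varepsilon|\nabla w|^2$. This gives
\begin{equation}\label{eq:gain}
\frac\ell{M^2}\int yf\,d\mu\le C\int f\Big(\varepsilon|\nabla w|^2+\frac\ell\zeta+\lambda|H|\Big)d\mu.
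\end{equation}
Now insert \eqref{eq:T} into \eqref{eq:moment} and add a small multiple of \eqref{eq:gain}. The terms linear in $|\nabla w|$ and $|H|$ are absorbed by $-c\varepsilon|\nabla w|^2$ and $-cH^2/\ell$, using Young's inequality. The result is
$\frac d{dt}\int f\,d\mu\le\int f\Psi\,d\mu$, where
\[
\Psi=-\frac{c\ell y}{M^2}+\frac{C\theta\ell}{\zeta^2}+\frac{C\ell^3}{y\zeta^2}
+\Big(\frac{C\ell}y-\frac c\ell\Big)H^2.
\]

Let $K=C_1\theta M^2$, with $C_1\ge w_*$ a large constant. Where $y\zeta^2\ge K$ we have $y\ge C_1\ell^2$, so the coefficient of $H^2$ is non-positive and
\[
\Psi\le(2C-cC_1)\theta\ell\zeta^{-2}\le-1.
\]
Where $0<y\zeta^2<K$, the bound $e^{\lambda u}\le3^\ell$ and the choice of $q$ give
\[
f(\Psi+1)\le C\ell^33^\ell\left(y^\ell+y^{\ell-1}\right)\zeta^q\left(\zeta^{-2}+H^2\right)
\le C\ell^3(3K)^\ell\left(\zeta^2+\zeta^4H^2\right).
\]
Since $f$ vanishes at $t=0$, we have $\iint f\Psi\,d\mu\,dt\ge0$. By \eqref{eq:area}, therefore,
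\begin{equation}\label{eq:momentbound}
\iint_{\CC'}y^\ell\,d\mu\,dt\le\iint f(\Psi+1)\,d\mu\,dt\le CM^4(3K)^\ell.
\end{equation}

\smallskip\noindent\emph{Step 5: The pointwise bound.}
Lemma \ref{lem:mean} involves a power of the gradient, whereas \eqref{eq:momentbound} controls only its logarithm. We bridge the gap by working on a cylinder where $w$ exceeds its value at the top centre by at most one. This device goes back to Domar \cite{Do}.

We may assume $w(0,1)\ge12K$. Let $\delta(x,t)=\min\{\frac12-|x|,\,t-\frac12\}$. Choose $(x_0,t_0)$ maximizing $\delta w$ over $\CC'$, and let $\delta_0$ and $w_0$ be the values there. Then $\delta_0w_0\ge\frac12w(0,1)\ge1$ and $w_0\ge w(0,1)$. Put
\[
s=\frac{\delta_0}{w_0+1}\ge\frac1{2w_0^2}.
\]
The cylinder $\CC_s$ at $(x_0,t_0)$ lies in $\CC'$. On it $\delta\ge\delta_0-s$, and so $w\le w_0+1$. As $|v-w|\le C$, Lemma \ref{lem:mean} gives
\[
1\le Cw_0^{4(n+1)}\iint_{\CC_s}e^{\beta(w-w_0)}d\mu\,dt.
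\]
Where $w>w_0/2$, the integrand is at most $e^\beta$ and $y\ge w_0/4$. Elsewhere the integrand is at most $e^{-w_0/2}\le(2\ell/w_0)^\ell$. Thus \eqref{eq:momentbound} and \eqref{eq:area} imply
\[
1\le CM^4w_0^{4(n+1)}\Big(\frac{12K}{w_0}\Big)^\ell.
\]
Since $\ell-4(n+1)\ge\ell/2$ and $K\le CM^3$, we conclude that
\[
\Big(\frac{w_0}{12K}\Big)^{\ell/2}\le CM^4K^{4(n+1)}\le e^{C\ell}.
\]
Hence $w(0,1)\le w_0\le CK$, which is \eqref{eq:goal}.
\end{proof}

\begin{remark}
Admissibility was used only to bound $Q_G$ from below. If $m\equiv1$ then $Q_G=Q_F\ge0$, and no third derivative of $\bar F$ enters the proof. In that case the constant in Theorem \ref{thm:main} depends only on $n$ and on positive upper and lower bounds for $\bar F$ and its tangential Hessian on the unit sphere.
\end{remark}

\section{Applications}\label{sec:app}

We finish with the entire initial value problem. For \eqref{eq:AMCF}, smooth solutions are constructed in \cite[Section 5.4]{AC} when $|u_0(y)-u_0(x)|$ is bounded by a multiple of $1+|y-x|$; see also \cite{CKN} for Lipschitz data. Barles, Biton and Ley \cite{BBL} studied viscosity solutions of quasilinear equations without growth conditions by level set methods. The local estimates above give the following result.

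\begin{theorem}
Let $u_0$ be continuous on $\RR^n$. Suppose that either
\begin{enumerate}
\item[(i)] the mobility is admissible, with no further condition on $u_0$; or
\item[(ii)] the mobility is arbitrary, and $\osc_{B_1(x)}u_0=o(|x|)$ as $|x|\to\infty$.
\end{enumerate}
Then \eqref{eq:AMCF} has a solution $u\in C^\infty(\RR^n\times(0,\infty))\cap C^0(\RR^n\times[0,\infty))$ with $u(\cdot,0)=u_0$.
\end{theorem}

\begin{proof}
Choose smooth periodic functions $u_{0,k}$, with periods depending on $k$, which converge locally uniformly to $u_0$. By \cite[Section 5.1]{AC}, each is the initial value of a periodic solution $u_k$ which is continuous for $t\ge0$ and regular, hence smooth, for all $t>0$.

We control the height with shrinking spheres. Given $x_0$ and $\rho>0$, let $z_0=\rho+\sup_{B_\rho(x_0)}u_{0,k}$ and
\[
\Gamma=|x-x_0|^2+(u_k-z_0)^2+C_2t.
\]
For a suitable constant $C_2$,
\[
\Gamma_t-a^{ij}(Du_k)D_iD_j\Gamma=C_2-2a^{ij}\left(\delta_{ij}+D_iu_kD_ju_k\right)\ge0.
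\]
We have $\Gamma\ge\rho^2$ on the parabolic boundary of $B_\rho(x_0)\times[0,\infty)$, and hence inside. So $u_k(x_0,t)$ cannot reach $z_0$ while $C_2t<\rho^2$. Together with the corresponding lower bound this gives
\begin{equation}\label{eq:height}
|u_k(x_0,t)-u_{0,k}(x_0)|\le\rho+\osc_{B_\rho(x_0)}u_{0,k}\qquad\text{if }C_2t<\rho^2.
\end{equation}

Fix a compact set $\bar B_{R_0}\times[t_1,t_2]$ with $t_1>0$. In case (i), \eqref{eq:height} and Theorem \ref{thm:main} bound $Du_k$ on this set, uniformly in $k$.

In case (ii), fix $\rho$ with $\rho^2>C_2t_2$. The hypothesis implies that $\sup_{|x|\le2R}\osc_{B_{\rho+1}(x)}u_0=o(R)$ as $R\to\infty$. By \eqref{eq:height} we can therefore fix $R\ge\max\{R_0,3/c_0\}$ such that, for all large $k$,
\[
|u_k(y,t)-u_k(x,t)|\le c_0R\qquad\text{if }x,y\in B_{2R},\ |y-x|\le1,\ t\le t_2.
\]
Theorem \ref{thm:small} with $M=L=c_0R$, and Remark \ref{rem:allmob}, again give a uniform gradient bound.

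In both cases the equations are uniformly parabolic on compact subsets of $\RR^n\times(0,\infty)$. The interior H\"older gradient estimate and Schauder estimates \cite[Theorems 12.3 and 4.9]{Li} then bound all derivatives of $u_k$ locally, so a subsequence converges smoothly on compact sets to a solution $u$. The inequality \eqref{eq:height} passes to the limit, and shows that $u(\cdot,t)\to u_0$ locally uniformly as $t\to0$.
\end{proof}

\end{document}
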